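\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent$#1^\circ$. \emph{#2}}

\title{Uniqueness for nonlinear Fokker--Planck equations and
McKean--Vlasov SDEs: unbounded solutions and measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It is shown that a nonlinear Fokker--Planck equation with monotone,
possibly degenerate diffusion and bounded density dependent drift has at most one
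nonnegative distributional solution for each finite measure as initial datum. The
solution is not assumed to be bounded. Uniqueness in law for the McKean--Vlasov SDE
follows for every initial law. For solutions which change sign, uniqueness holds in
$L^2$ and may fail in $L^p$ for every $p<2$.\smallskip\\
{\bf Mathematics Subject Classification:} 35Q84, 35A02, 35K65, 60H10.\\
{\bf Keywords:} Fokker--Planck equation, distributional solution, measure data,
convex integration.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{FP}
\begin{array}{l}
u_t-\Delta\beta(u)+\dv(b(t,x,u)u)=0\ \text{ in }\mathcal D'((0,T)\times\Rd),\\[1mm]
u(0)=\mu,
\end{array}
\end{equation}
where $d\ge1$, $0<T<\infty$, and $\mu$ is a finite signed Borel measure. Writing
$b^*(t,x,r)=b(t,x,r)r$, we make two hypotheses.
\begin{itemize}
\item[(i)] {\it $\beta:\R\to\R$ is locally Lipschitz, $\beta(0)=0$, and for some
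$\gamma>0$, $m\ge0$,}
$$\beta'(r)\ge\gamma\min\{|r|,1\}^m\quad\text{for a.e. }r\in\R.$$
\item[(ii)] {\it $b:(0,T)\times\Rd\times\R\to\Rd$ is Borel measurable, $|b|\le K$,
and for each $R>0$ there is $C_R$ such that, for all $t,x$ and $|r|,|\bar r|\le R$,}
$$|b^*(t,x,r)-b^*(t,x,\bar r)|^2\le C_R(\beta(r)-\beta(\bar r))(r-\bar r).$$
\end{itemize}
Thus $\beta$ may grow arbitrarily fast, the porous medium function
$|r|^{\kappa-1}r$, $\kappa>1$, is admitted, and $b$ needs no regularity in $(t,x)$.
If $m=0$, then (ii) holds for every bounded Borel $b$ which is locally Lipschitz in
$r$, uniformly in $(t,x)$.

We call $u:(0,T]\to L^1(\Rd)$ a \emph{distributional solution} if it is narrowly
continuous (that is, continuous when tested against $C_b(\Rd)$), if
$u(t)dx\to\mu$ narrowly as $t\to0$, if
\begin{equation}\label{int}
\beta(u)\in L^1((s,T)\times\Rd)\quad\text{for every }s>0,
\end{equation}
and if the equation holds in the sense of distributions. Condition \eqref{int} is
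automatic if $u$ is bounded, and also if $|\beta(r)|\le C|r|$.

Barbu and R\"ockner \cite{BR1} proved uniqueness in the class
$(L^1\cap L^\infty)((0,T)\times\Rd)$ for initial densities in $L^1\cap L^\infty$,
under assumptions which imply (i)--(ii) with $m=0$. They treated degenerate $\beta$
in \cite{BR3}, and Barbu, Li and R\"ockner \cite{BLR} recently added anisotropic,
$x$-dependent diffusion. These two papers assume
$|b^*(r)-b^*(\bar r)|\le C_R|\beta(r)-\beta(\bar r)|$, which is stronger than the
inequality in (ii), and again concern solutions which are bounded up to $t=0$.
Solutions starting from measures were constructed, under further hypotheses, in
\cite{BR2}; they are in general outside all these uniqueness classes. More is known
when $b\equiv0$. Brezis and Crandall \cite{BC} proved uniqueness of bounded
solutions, Pierre \cite{P} that of nonnegative solutions with measure data which are
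bounded for positive times, and Dahlberg and Kenig \cite{DK} showed that nonnegative
distributional solutions of $u_t=\Delta u^\kappa$, $\kappa>1$, are continuous.

Here we remove both the boundedness of the solution and the restriction on the
datum: for every finite measure $\mu\ge0$, problem \eqref{FP} has at most one
nonnegative distributional solution (Theorem \ref{main}). This gives uniqueness in
law, for every initial law, for the McKean--Vlasov SDE
\begin{equation}\label{SDE}
dX(t)=b(t,X(t),u(t,X(t)))dt+\sqrt{2\Phi(u(t,X(t)))}\,dW(t),
\end{equation}
where $\Phi(r)=\beta(r)/r$, $\Phi(0)=0$, and $u(t)$ is the density of $X(t)$
(Theorem \ref{law}). For solutions of either sign, boundedness can be replaced by
$u,\beta(u)\in L^2$. The exponent $2$ cannot be lowered, even under the hypotheses of
\cite{BR1}, so the sign condition in the first result is necessary (Theorem
\ref{non}). We do not study existence, nor the $x$-dependent diffusions of
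\cite{BLR}. For $\beta$ more degenerate than in (i) we treat only bounded solutions
(Remark \ref{deg}).

The $H^{-1}$ estimate of \cite{BR1,BR3,BLR} is not available for general measures,
and the drift destroys the ordering of potentials on which \cite{P} rests. Instead
we show that nonnegative solutions become bounded instantly, and that for small
times they are close \emph{in $L^1$} to the solution without drift. Pierre's
argument is then needed only for the latter.

\medskip\noindent{\bf Notation.} The spaces $L^p$, $H^k$ are taken over $\Rd$, the
norm of $L^p$ is $|\cdot|_p$, and $\langle f,g\rangle=\int f\cdot g\,dx$. We put
$Q_s=(s,T)\times\Rd$, $r^+=\max\{r,0\}$ and $j(r)=\int_0^r\beta$. The convex
conjugate of $j$ is $j^*$, and $p_\lambda$ is the kernel of $e^{\lambda\Delta}$.
For a solution $u$ we set $M=\sup_t|u(t)|_1$, which is finite by the
Banach--Steinhaus theorem. If $u\ge0$, then \eqref{int} and a cut-off argument give
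$|u(t)|_1=M=\mu(\Rd)$ for all $t$. Constants $c,C>0$ may change from line to line.

\section{The main result}

Part (b) of the following theorem contains Theorem 2.1 of \cite{BR1}. Part (a)
extends the result of \cite{P} to equations with drift, for $\beta$ as in (i).

\begin{theorem}\label{main}
Assume {\rm(i)--(ii)}.
\begin{itemize}
\item[\rm(a)] For every finite measure $\mu\ge0$, problem \eqref{FP} has at most one
nonnegative distributional solution. Such a solution lies in $C((0,T];L^1)$, and
\begin{equation}\label{sm}
|u(t)|_\infty\le C(1+t^{-d/2}),\quad 0<t\le T,\qquad C=C(d,\gamma,K,M).
\end{equation}
\item[\rm(b)] For every $\mu=u_0dx$ with $u_0\in L^1\cap L^\infty$, of arbitrary
sign, problem \eqref{FP} has at most one distributional solution with
$u,\beta(u)\in L^2(Q_0)$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} Suppose first that $u_1,u_2$ are solutions which are bounded
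on $Q_s$, where $s\ge0$ (with data in $L^1$ if $s=0$). Put $w=u_1-u_2$ and
$$a=\frac{\beta(u_1)-\beta(u_2)}{w},\qquad
c=\frac{b^*(t,x,u_1)-b^*(t,x,u_2)}{w},$$
with $a=0$, $c=0$ where $w=0$. Then $w_t=\Delta(aw)-\dv(cw)$, $0\le a\le C$ and
$|c|^2\le Ca$. Proposition \ref{lin}, which is proved independently of this section,
gives
\begin{equation}\label{con}
|u_1(t)-u_2(t)|_1\le|u_1(s)-u_2(s)|_1,\quad s\le t\le T.
\end{equation}
Hence (b) is a consequence of the first of the three claims below. All three are
proved afterwards.

\begin{claim}\label{c1}
A nonnegative distributional solution belongs to $C((0,T];L^1)$, satisfies
\eqref{sm}, and $\beta(u)\in L^2(s,T;H^1)$ for all $s>0$. A solution as in {\rm(b)}
is bounded on $Q_0$.
\end{claim}

For (a) we may assume $M>0$. Let
$D_M=\{y\in L^1\cap L^\infty;\ y\ge0,\ |y|_1=M\}$. We use the following classical
facts on the equation without drift (see \cite{BeC} and \cite[Ch.~10]{V}). For
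$y\in D_M$ and $\lambda>0$, the equation $y'-\lambda\Delta\beta(y')=y$ has a unique
solution $y'=\mathcal J_\lambda y\in D_M$, and
\begin{equation}\label{res}
|(y'-k)^+|_1\le|(y-k)^+|_1,\quad k\ge0.
\end{equation}
As $\lambda\to0$, $\mathcal J_\lambda^{[t/\lambda]}y$ converges in $L^1$, locally
uniformly in $t\ge0$. The limit $S(t)y$ belongs to $C([0,\infty);L^1)$ and is a
bounded distributional solution of $v_t=\Delta\beta(v)$, $v(0)=y$.

\begin{claim}\label{c2}
There is a nondecreasing function $\sigma$, depending only on $d,\beta,M$, such that
$\sigma(0+)=0$ and
\begin{equation}\label{sig}
\int_0^t|\beta(S(r)y)|_1dr\le\sigma(t)<\infty,\quad y\in D_M,\ t>0.
\end{equation}
If $y_n\in D_M$ and $y_ndx\to\mu$ narrowly, then for each $t\in(0,1)$ the sequence
$S(t)y_n$ converges in $\mathcal D'(\Rd)$ to a limit which depends only on $\mu$ and
$t$.
\end{claim}

\begin{claim}\label{c3}
Let $\alpha=\frac1{20(m+1)}$. There are $\tau_0,C>0$, depending only on
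$d,\beta,K,M$, with the following property. If $u\in C([0,T];L^1)$ is a nonnegative
distributional solution with $u(0)\in D_M$, and $v(t)=S(t)u(0)$, then for
$0<\tau\le\min\{\tau_0,T/4\}$
\begin{equation}\label{cmp}
\frac1\tau\int_\tau^{2\tau}|u-v|_1dt\le C\tau^\alpha+\frac2\tau\int_\tau^{2\tau}
\big(|\min\{u,2\tau^\alpha\}|_1+|\min\{v,2\tau^\alpha\}|_1\big)dt.
\end{equation}
\end{claim}

Let now $u_1,u_2$ be nonnegative solutions with datum $\mu$. Choose
$T/2\ge s_n\downarrow0$ and set $v_{i,n}(t)=S(t)u_i(s_n)$, which is possible by
Claim \ref{c1}. The densities $u_i(t)$, $0<t\le T$, are tight by narrow continuity.
So are the $v_{i,n}(t)$, $t\le1$, because for a standard cut-off function
$\varphi_R=\varphi(\cdot/R)$ estimate \eqref{sig} gives
$$\langle v_{i,n}(t),\varphi_R\rangle\ge\langle u_i(s_n),\varphi_R\rangle
-C\sigma(1)R^{-2}.$$
On a tight family, $|\min\{y,\ep\}|_1\to0$ uniformly as $\ep\to0$. Hence Claim
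\ref{c3}, applied to $u_i(s_n+\cdot)$, shows that for small $\tau$
$$\frac1\tau\int_\tau^{2\tau}
\big|(u_1-u_2)(s_n+t)-(v_{1,n}-v_{2,n})(t)\big|_1dt\le\omega(\tau),$$
where $\omega$ does not depend on $n$ and $\omega(0+)=0$. By Claim \ref{c2},
$(v_{1,n}-v_{2,n})(t)\to0$ in $\mathcal D'(\Rd)$. Lower semicontinuity of the norm
and Fatou's lemma give $\tau^{-1}\int_\tau^{2\tau}|u_1-u_2|_1dt\le\omega(\tau)$.
Thus $\liminf_{s\to0}|u_1(s)-u_2(s)|_1=0$, and $u_1=u_2$ by \eqref{con}. It remains
to prove the claims.

\bigskip\noindent{\bf Proof of Claim \ref{c1}.} Put $\theta=\beta(u)$ and
$f=b^*(t,x,u)$, so that $u_t=\Delta\theta-\dv f$ and $|f|\le K|u|$.

\step1{If $u\ge0$, then $u\theta\in L^1(Q_s)$ for all $s>0$.} As an a priori bound,
this is of the type used by Pierre and Schmitt \cite{PS}. The point here is to
obtain it with no regularity of $u$. Fix $s>0$ and set, for $\lambda>0$,
$$e(\lambda,t)=\langle p_\lambda*u(t),u(t)\rangle=|p_{\lambda/2}*u(t)|_2^2,\qquad
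q(\lambda,t)=\langle p_\lambda*u(t),\theta(t)\rangle.$$
The function $e$ is nonincreasing in $\lambda$, and $e\le M^2\lambda^{-d/2}$. Since
$\theta\ge\gamma(u-1)$, we have $q\ge\gamma(e-M)$. By \eqref{int}, the map
$t\mapsto p_{\lambda/2}*u(t)\in L^2$ is absolutely continuous on $[s,T]$. From
$|\nabla p_\lambda|\le C\lambda^{-1/2}p_{2\lambda}$ and $u\ge0$ we get
$$e_t=2q_\lambda+2\langle\nabla p_\lambda*u,f\rangle
\le2q_\lambda+C_1\lambda^{-1/2}e.$$
The weight $\psi(\lambda,t)=\exp(C_1\sqrt\lambda/\gamma)(\lambda+2\gamma(t-s))^d$
satisfies $\psi_t+C_1\lambda^{-1/2}\psi=2\gamma\psi_\lambda\ge0$. An integration by
parts in $\lambda$ therefore yields
\begin{align*}
\frac d{dt}\int_\ep^1\psi e\,d\lambda+2(\psi q)(\ep,t)
&\le2(\psi q)(1,t)+2\int_\ep^1\psi_\lambda(\gamma e-q)d\lambda\\
&\le2M\psi(1,t)(|\theta(t)|_1+\gamma).
\end{align*}
As $\psi(\lambda,s)e(\lambda,s)\le C\lambda^{d/2}$ for $\lambda\le1$, the integral
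$\int_s^T(t-s)^dq(\ep,t)dt$ is bounded uniformly in $\ep$. Fatou's lemma gives
$(t-s)^du\theta\in L^1(Q_s)$, and $s>0$ was arbitrary. Since
$u^2\le u+u\theta/\gamma$, also $u,f\in L^2(Q_s)$.

\step2{Finite energy.} In case (a), take $s>0$ with $j(u(s))\in L^1$. Almost every
$s$ will do, because $0\le j(u)\le u\theta$. In case (b), take $s=0$, and note that
$\theta\in L^1(Q_0)$ because $|\theta|\le C(|u|+\theta^2)$. Redefine $u(t)=u(s)$ for
$t<s$, and $\theta=0$, $f=0$ outside $[s,T]$. Let $U,\Theta,F$ be the convolutions
of $u,\theta,f$ with $p_\ep$. Let $k_h(t)=h^{-1}e^{-t/h}1_{t>0}$, and let $\star$
denote convolution in time. On $(s,T)$ we have
$$h^{-1}(U-k_h\star U)=k_h\star U_t=\Delta(k_h\star\Theta)-\dv(k_h\star F).$$
The reflected kernel $\check k_h$ satisfies
$\check k_h\star k_h=\frac12(k_h+\check k_h)$. Hence, for $g\in L^1(\R;L^2)$,
$$\int_\R\langle k_h\star g,g\rangle dt=\|k_h\star g\|^2=\|\check k_h\star g\|^2,$$
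where $\|\cdot\|$ is the norm of $L^2(\R^{d+1})$. Multiplying the equation by
$\Theta$ and taking $g=\nabla\Theta$, we find
\begin{equation}\label{en}
\frac12\|k_h\star\nabla\Theta\|^2
+\frac1h\int_s^T\langle U-k_h\star U,\Theta\rangle dt\le\frac12\|f\|^2.
\end{equation}
As $\ep\to0$, the integral tends to $\int_s^T\langle u-k_h\star u,\theta\rangle dt$.
In case (b) this is clear. In case (a) it follows from Vitali's theorem, because the
inequalities of Young and Jensen give
$$0\le U\Theta\le p_\ep*(j(u)+j^*(\theta)),\qquad
0\le(k_h\star U)\Theta\le p_\ep*(k_h\star j(u)+j^*(\theta)),$$
and $j(u)+j^*(\theta)=u\theta\in L^1(Q_s)$. By convexity,
$(u-k_h\star u)\theta\ge j(u)-k_h\star j(u)=h\,\partial_t(k_h\star j(u))$. So the
limit of the second term in \eqref{en} is at least $-|j(u(s))|_1$. Letting
$\ep\to0$ and then $h\to0$, we obtain $\nabla\theta\in L^2(Q_s)$.

The functions $(\theta-\beta(1))^+$ and $(\beta(-1)-\theta)^+$ vanish, at each time,
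outside a set of measure at most $M$. They lie in $L^2(Q_s)$ by the Faber--Krahn
inequality. The rest of $\theta$ is bounded by $C\min\{|u|,1\}$. Hence
$$\theta\in L^2(s,T;H^1),\qquad u\in W^{1,2}([s,T];H^{-1}).$$

\step3{The chain rule.} Let $J:\Rd\times\R\to[0,\infty)$ be measurable, and convex
and $C^1$ in its second variable $r$. Suppose that $J(\cdot,u(t))\in L^1$ for a.e.\
$t$ and $J_r(\cdot,u)\in L^2(s,T;H^1)$. Then $\int J(x,u)dx$ is absolutely
continuous on $[s,T]$, and
\begin{equation}\label{ch}
\frac d{dt}\int J(x,u)dx=-\langle\nabla\theta-f,\nabla[J_r(\cdot,u)]\rangle.
\end{equation}
Indeed, let $\phi$ be a proper, convex, lower semicontinuous function on a Hilbert
space $H$. By \cite[Lemme 3.3]{B}, if $u\in W^{1,2}([s,T];H)$, $g\in L^2(s,T;H)$ and
$g\in\partial\phi(u)$ a.e., then $\phi(u)$ is absolutely continuous on $[s,T]$ with
derivative $(g,u_t)_H$. We take $H=H^{-1}$, $g=(I-\Delta)J_r(\cdot,u)$, and
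$\phi(y)=\int J(x,y)dx$ on a convex set $\mathcal C$, $\phi=\infty$ elsewhere. First
let $J=j$ and $\mathcal C=\{y\in L^2;\ |y|_1\le M\}$. Since $r^2\le C(|r|+j(r))$,
the sublevel sets of $\phi$ are bounded, closed and convex in $L^2$, hence closed in
$H^{-1}$. This proves \eqref{ch} for $j$ and shows that $u([s,T])$ lies in a closed
ball of $L^2$. For general $J$, take this ball as $\mathcal C$.

\step4{Boundedness.} We use the methods of Nash and De Giorgi. For $k\ge1$ let
$g_k=(|u|-k)^+$. By (i), $g_k\operatorname{sign}u$ is a nondecreasing
$\gamma^{-1}$-Lipschitz function of $\theta$, and \eqref{ch} gives
\begin{equation}\label{dg}
\frac d{dt}|g_k|_2^2+\gamma|\nabla g_k|_2^2
\le\frac{K^2}\gamma\int_{\{|u|>k\}}u^2dx.
\end{equation}
In case (a), Nash's inequality shows that $y=|g_1|_2^2$ satisfies
$y'+cy^{1+2/d}\le C(y+1)$ on $(0,T)$, so that $y(t)\le C(1+t^{-d/2})$. Fix
$t_*\in(0,T]$ and put
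$$\tau=\min\{t_*,1\},\quad t_n=t_*-\tfrac\tau4(1+2^{-n}),\quad k_n=k(2-2^{-n}),\quad
Z_n=\int_{t_n}^{t_*}|g_{k_n}|_2^2dt.$$
Then $Z_0\le C\tau^{1-d/2}$. On $\{|u|>k_{n+1}\}$ we have
$k\le|u|\le2^{n+2}g_{k_n}$. So \eqref{dg}, with a cut-off in time, yields
$$\sup_{[t_{n+1},t_*]}|g_{k_{n+1}}|_2^2+\int_{t_{n+1}}^{t_*}|\nabla g_{k_{n+1}}|_2^2dt
\le C4^n\tau^{-1}Z_n.$$
The left side controls the squared space-time $L^{2+4/d}$ norm of $g_{k_{n+1}}$. The
inequalities of H\"older and Chebyshev then give
$$Z_{n+1}\le C16^n\tau^{-1}k^{-\frac4{d+2}}Z_n^{1+\frac2{d+2}}.$$
Thus $Z_n\to0$ if $Z_0\le ck^2\tau^{1+d/2}$, which holds for $k=C\tau^{-d/2}$ with
$C$ large. This and narrow continuity prove \eqref{sm}. In case (b), take $t_n=0$,
$t_*=T$ and $k\ge1+|u_0|_\infty$. No cut-off is needed, the recursion holds with
$\tau=1$, and $Z_0\le\|u\|_{L^2(Q_0)}^2$. Hence $|u|\le2k$ for large $k$.

\step5{Continuity in case {\rm(a)}.} As $t'\to t>0$, we have
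$|j(u(t'))|_1\to|j(u(t))|_1$ by $3^\circ$, and $u(t')\to u(t)$ weakly in $L^2$. By
(i), $j(r')-j(r)-\beta(r)(r'-r)\ge c|r'-r|^{m+2}$ on bounded sets. So
$u(t')\to u(t)$ in $L^{m+2}$. Since the mass is constant, Scheff\'e's lemma gives
convergence in $L^1$.\hfill$\Box$

\bigskip\noindent{\bf Proof of Claim \ref{c2}.}

\step1{Proof of \eqref{sig}.} For $y\in D_M$ and $\rho>0$ put
$$\mathfrak m_y(\rho)=\sup_{|E|\le\rho}\int_Ey\,dx
=\min_{k\ge0}\big(k\rho+|(y-k)^+|_1\big)\in[0,M].$$
Let $y'=\mathcal J_\lambda y$, $\theta=\beta(y')\in H^2$ and
$\nu(k)=|\{\theta>k\}|$. By \eqref{res},
$D=\mathfrak m_y-\mathfrak m_{y'}\ge0$. Talenti's inequality \cite{Ta}, a
consequence of the coarea formula and the isoperimetric inequality, states that
$$c_d\,\nu(k)^{2-2/d}\le-\nu'(k)\int_{\{\theta>k\}}(-\Delta\theta)dx$$
for a.e.\ $k>0$ with $\nu(k)>0$. Since $\{\theta>k\}$ is a superlevel set of $y'$,
and $-\lambda\Delta\theta=y-y'$, the integral is at most $D(\nu(k))/\lambda$.
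Multiply by $\nu(k)^{2/d-1}$ and integrate over $k>\beta(R)$, where
$\nu(k)\le M/R$. As $\nu$ is nonincreasing and $D\ge0$, we get
$$c_d\lambda|(\beta(y')-\beta(R))^+|_1\le\int_0^{M/R}\rho^{2/d-1}
(\mathfrak m_y-\mathfrak m_{y'})(\rho)d\rho.$$
The right side telescopes along the iterates of $\mathcal J_\lambda$. Let
$\lambda\to0$, and let $L_R$ be the Lipschitz constant of $\beta$ on $[0,R]$. Then
\eqref{sig} follows with
$$\sigma(t)=\inf_{R>0}\big(L_RMt+C_dM(M/R)^{2/d}\big).$$

\step2{Compactness.} Let $v_n(t)=S(t)y_n$ and $0<s<1$. By Claim \ref{c1} with $b=0$,
and \eqref{ch} with $J=j$, the sequence $v_n$ is bounded in
$L^\infty((s,1)\times\Rd)$ and in $W^{1,2}([s,1];H^{-1})$, and $\beta(v_n)$ is
bounded in $L^2(s,1;H^1)$. On bounded sets,
$|r-\bar r|^{m+1}\le C|\beta(r)-\beta(\bar r)|$. Hence the spatial mollifications of
$v_n$ approximate $v_n$ in $L^1_{\rm loc}$ uniformly in $n$, and the
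Arzel\`a--Ascoli theorem applies to them. So every subsequence has a further
subsequence which converges a.e., and weakly in $L^2$ for each $t\in(0,1]$. By
\eqref{sig}, its limit $v\ge0$ satisfies
$$v(t)=\mu+\Delta P(t),\qquad P(t)=\int_0^t\beta(v)dr,\qquad|P(t)|_1\le\sigma(t).$$
In particular, $v(t)\in D_M$, and $v$ is a distributional solution without drift,
bounded for $t\ge s$. By \eqref{con}, $v(s+t)=S(t)v(s)$.

\step3{Any two such limits $v,\tilde v$ coincide.} As in \cite{P}, we compare
potentials after a shift in time. Fix $h\in(0,1)$ and let
$G(t)=\tilde P(t)-P(t+h)$, $0<t\le1-h$. Then
$\Delta G(t)=\tilde v(t)-v(t+h)\ge-C_h$. The mean value inequality on balls of radius
$r$ gives $G(s)\le Cr^{-d}\sigma(s)+C_hr^2$ a.e., for every $r>0$. Therefore
$|G(s)^+|_\infty\to0$ as $s\to0$.

Moreover, $|G(t)^+|_\infty$ is nonincreasing. To see this, let $y,\tilde y\in D_M$
and $\tilde y-y=\Delta g$, where $g\in L^1$ and $g\le k$ for some $k\ge0$. The
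function
$g'=g+\lambda(\beta(\mathcal J_\lambda\tilde y)-\beta(\mathcal J_\lambda y))$
satisfies $\Delta g'=\mathcal J_\lambda\tilde y-\mathcal J_\lambda y$, which is
positive on $\{g'>k\}$. By Kato's inequality, $(g'-k)^+$ is subharmonic. It is also
integrable, hence zero. Iterating from $g=G(s)$ and letting $\lambda\to0$ gives the
monotonicity.

Thus $\tilde P(t)\le P(t+h)$. Let $h\to0$ and exchange the roles of $v$ and
$\tilde v$. Then $P=\tilde P$, and so $v=\tilde v$.\hfill$\Box$

\bigskip\noindent{\bf Proof of Claim \ref{c3}.} We show that the mass of
$\max\{u,v\}$ above a small level hardly grows over a dyadic time interval. The time
variable is doubled as in Otto \cite{O}, but the regularization parameters are kept
positive, in the manner of Kuznetsov \cite{Ku}. Set
$$\ep=\tau^\alpha,\quad h=\tau^{7/4},\quad\delta=\tau^{7/8},\quad\ell=\tau^{5/8},
\quad L=\log(1/\tau).$$
Choose $\tau_0\le1/5$ with $\tau_0^\alpha\le1/2$. Since $\ep^{2m+2}=\tau^{1/10}$,
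\begin{equation}\label{par}
\tau^{1/8}\ep^{-2m-1}L\le C\ep.
\end{equation}
Define
$$\chi(r)=\min\{1,(r/\ep-1)^+\},\qquad Y(r)=\int_0^r\chi,\qquad
B(r)=\int_0^r\chi\beta'.$$
Formula \eqref{ch} applies to $u$, and to $v$ with $f=0$, away from $t=0$.

\step1{An entropy estimate for $v$.} Let $\vartheta=\beta(v)$ and
$$I(t)=\int\Big(\frac{|\nabla\vartheta|^2}{1+\vartheta}
+1_{\{v>1\}}\frac{|\nabla v|^2}v\Big)dx.$$
By \eqref{sig} there is $t_0\in(\tau/2,\tau)$ with $|\vartheta(t_0)|_1\le C/\tau$.
Take $J(0)=0$ and $J'(r)=\log\max\{r,1\}+\log(1+\beta(r^+))$. Jensen's inequality
for the measure $M^{-1}v(t_0)dx$, together with \eqref{sm}, gives
$|J(v(t_0))|_1\le\langle v(t_0),J'(v(t_0))\rangle\le CL$. Hence, by \eqref{ch},
\begin{equation}\label{fi}
\int_\tau^1I(t)dt\le CL.
\end{equation}

\step2{Time regularity of $v$.} We show that
\begin{equation}\label{tm}
\int_\tau^{4\tau}|Y(v(t+r))-Y(v(t))|_1dt\le C\tau\ep,\quad0\le r\le h.
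\end{equation}
The difference vanishes outside $E=\{v(t)>\ep\}\cup\{v(t+r)>\ep\}$, and on $E$ it is
at most $|v(t+r)-v(t)|$ in absolute value. Note that $|E|\le2M/\ep$. Apply the
Cauchy--Schwarz inequality on $\{v>1\}$ and on $\{\ep^2<v\le1\}$. The latter set has
measure at most $M\ep^{-2}$, and $\beta'\ge\gamma\ep^{2m}$ on $(\ep^2,1)$. We get
$|\nabla(v-\ep^2)^+|_1\le C\ep^{-2m-1}I^{1/2}$. If $\rho_\ell$ is a standard
mollifier in $x$, it follows that at almost every time
$$\int_E|v-\rho_\ell*v|dx\le C\ell\ep^{-2m-1}I^{1/2}+\ep^2|E|.$$
Furthermore, by the equation for $v$,
\begin{align*}
\int_E|\partial_t(\rho_\ell*v)|dx
&\le\frac C\ell\Big(|1_{\{\vartheta>1\}}\nabla\vartheta|_1
+|E|^{1/2}|1_{\{\vartheta\le1\}}\nabla\vartheta|_2\Big)\\
&\le\frac C\ell\big(|\vartheta|_1+\ep^{-1}\big)^{1/2}I^{1/2}.
\end{align*}
Use the first bound at the times $t$ and $t+r$, and the second in between. By
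\eqref{sig}, \eqref{fi} and $\tau\le\ep$, the left side of \eqref{tm} is at most
$$C\big(\tau\ep+\ell\ep^{-2m-1}(\tau L)^{1/2}+h\ell^{-1}L^{1/2}\big).$$
Since $\ell\tau^{1/2}=h/\ell=\tau^{9/8}$, estimate \eqref{tm} follows from
\eqref{par}.

\step3{Two approximations of $Y(\max\{p,q\})$.} For $p,q\in\R$ put
$w(q)=\max\{1,q\}$ and
\begin{gather*}
\eta(p,q)=\min\Big\{1,\frac{(B(p)-B(q))^+}{\delta w(q)}\Big\},\\
\Psi_1(p,q)=Y(q)+\int_q^p\chi(r)\eta(r,q)dr,\qquad
\Psi_2(p,q)=Y(p)+\int_p^q\chi(r)(1-\eta(p,r))dr.
\end{gather*}
The function $\eta$ is nondecreasing in $p$ and nonincreasing in $q$. So $\Psi_1$ is
convex in $p$ and $\Psi_2$ is convex in $q$. Both are nonnegative, and both equal
$Y(q)$ if $p\le q$.

Let $p>q\ge0$. Then $Y(p)-\Psi_i$ is the integral of a function lying between $0$
and $\chi$, over an interval on which $B$ increases by at most $\delta w(p)$. It
vanishes if $p\le\ep$. Since $\chi\le B'/(\gamma\ep^m)$, and $w(p)\le p/\ep$ for
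$p>\ep$, we obtain
\begin{equation}\label{ap}
0\le Y(\max\{p,q\})-\Psi_i(p,q)\le\gamma^{-1}\delta\ep^{-m-1}p,\qquad p,q\ge0.
\end{equation}

Let $E_i(t,s)=\int\Psi_i(u(t,x),v(s,x))dx$. In the rest of this step, write $u=u(t)$,
$v=v(s)$, $w=w(v)$, $\eta=\eta(u,v)$ and $z=B(u)-B(v)$. The functions $\chi(r)$,
$B(r)$ and $w(r)-1$ are Lipschitz functions of $\beta(r)$ which vanish at $0$. So
\eqref{ch} applies to $E_1$ in $t$ for a.e.\ $s$, and to $E_2$ in $s$ for a.e.\ $t$.
Since $\nabla z=\chi(u)\nabla\beta(u)-\chi(v)\nabla\beta(v)$, it gives
\begin{align*}
\partial_tE_1+\partial_sE_2={}&-\int\eta\,(\nabla\beta(u)-f)\cdot\nabla\chi(u)dx
-\int(1-\eta)\nabla\beta(v)\cdot\nabla\chi(v)dx\\
&-\int(\nabla z-\chi(u)f)\cdot\nabla\eta\,dx.
\end{align*}
The first integrand vanishes outside $\{\ep<u<2\ep\}$, and
$\nabla\beta(u)\cdot\nabla\chi(u)\ge\gamma\ep^{m+1}|\nabla\chi(u)|^2$. By Young's
inequality, the first term is at most
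$C\ep^{-m-1}\int_{\{u<2\ep\}}u^2dx\le C\ep^{-m}$. The second term is nonpositive.
For the third, let $A=\{0<z<\delta w\}$. Then
$$\nabla\eta=\frac{1_A}{\delta w}\Big(\nabla z-\frac zw\nabla w\Big).$$
The inequality $-(\xi-\xi_1)\cdot(\xi-\xi_2)\le\frac14|\xi_1-\xi_2|^2$ bounds the
third term by
$$\int_A\frac{K^2u^2+\delta^2|\nabla w|^2}{\delta w}\,dx.$$
At points of $A$ where $u>w$ we have $\gamma(u-w)\le B(u)-B(w)\le z<\delta w$. Hence
$u\le(1+\gamma^{-1})w$ on $A$, so that $u^2/w\le Cu$ there. Altogether,
\begin{equation}\label{di}
\partial_tE_1+\partial_sE_2\le C(\ep^{-m}+\delta^{-1})+\delta I(s).
\end{equation}

\step4{Summation over dyadic intervals.} Let $\zeta$ be continuous and zero outside
$(\tau,4\tau)$, with $\zeta'=1/\tau$ on $(\tau,2\tau)$ and $\zeta'=-1/(2\tau)$ on
$(2\tau,4\tau)$. Let $0\le\varrho\in C_0^\infty(0,h)$ satisfy $\int\varrho=1$ and
$\int|\varrho'|\le C/h$. Multiply \eqref{di} by $\zeta(t)\varrho(s-t)$ and integrate
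by parts. By \eqref{fi},
$$-\iint\zeta'(t)\varrho(s-t)E_1\,ds\,dt\le C\Big(\tau\ep^{-m}+\frac\tau\delta
+\delta L\Big)+\iint\zeta(t)|\varrho'(s-t)||E_1-E_2|\,ds\,dt.$$
By \eqref{ap}, the last integral is at most $C\tau h^{-1}\delta\ep^{-m-1}$. Since
$\tau/\delta=\tau\delta/h=\tau^{1/8}$, the right side is at most $C\ep$ by
\eqref{par}.

Let $N_\tau(t)=|Y(\max\{u(t),v(t)\})|_1$, where $Y$ depends on $\tau$ through $\ep$.
By \eqref{ap},
$$|E_1(t,s)-N_\tau(t)|\le C\delta\ep^{-m-1}+|Y(v(s))-Y(v(t))|_1.$$
Using \eqref{tm}, we arrive at
$$\frac1{2\tau}\int_{2\tau}^{4\tau}N_\tau\,dt
\le\frac1\tau\int_\tau^{2\tau}N_\tau\,dt+C\tau^\alpha.$$
Now $N_{2\tau}\le N_\tau$, so $\bar N(\tau)=\tau^{-1}\int_\tau^{2\tau}N_\tau\,dt$
satisfies $\bar N(2\tau)\le\bar N(\tau)+C\tau^\alpha$. Also
$\limsup_{\tau\to0}\bar N(\tau)\le M$, because $u(t)$ and $v(t)$ both tend to $u(0)$
in $L^1$. Summing over $2^{-n}\tau$, $n\ge1$, we get
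$\bar N(\tau)\le M+C\tau^\alpha$. Finally,
$$|u-v|_1=2(|\max\{u,v\}|_1-M),\qquad r-Y(r)\le\min\{r,2\ep\}\quad(r\ge0).$$
This gives \eqref{cmp}, and the proof of Theorem \ref{main} is
finished.\hfill$\Box$

\section{Uniqueness for the linearized equation}

We now prove the linear estimate used for \eqref{con}. The proof is the classical
duality method (see \cite[Ch.~6]{V}), with a first order term added.

\begin{proposition}\label{lin}
Let $a:Q_s\to\R$ and $c:Q_s\to\Rd$ be measurable, with $0\le a\le C_0$ and
$|c|^2\le C_0a$. Let $w:[s,T]\to L^1$ be narrowly continuous, $w\in L^2(Q_s)$, and
$w_t=\Delta(aw)-\dv(cw)$ in $\mathcal D'(Q_s)$. Then $|w(t)|_1\le|w(s)|_1$ for
$t\in[s,T]$.
\end{proposition}

\noindent{\bf Proof.} Extend $a,c$ by zero. By dominated convergence we can choose
space-time mollifiers $\rho_n$ with
$$\|w(a-a*\rho_n)\|_{L^2(Q_s)}+\|w(c-c*\rho_n)\|_{L^2(Q_s)}\le1/n.$$
Put $a_n=a*\rho_n+1/n$ and $c_n=c*\rho_n$. Then $|c_n|^2\le C_0a_n$ by Jensen's
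inequality, and $\|w(a-a_n)a_n^{-1/2}\|_{L^2(Q_s)}\le Cn^{-1/2}$.

Fix $t_1\in(s,T]$ and $\psi\in C_0^\infty(\Rd)$ with $|\psi|\le1$. The problem
$$\partial_t\varphi_n+a_n\Delta\varphi_n+c_n\cdot\nabla\varphi_n=0,\qquad
\varphi_n(t_1)=\psi,$$
is uniformly parabolic, and its coefficients are bounded together with all their
derivatives. It has a solution in $C^1([s,t_1];H^k)$ for all $k$, and
$|\varphi_n|\le1$. Multiplication by $\Delta\varphi_n$ gives
$$-\frac d{dt}|\nabla\varphi_n|_2^2+\int a_n|\Delta\varphi_n|^2dx
\le C_0|\nabla\varphi_n|_2^2.$$
By Gronwall's lemma, $\nabla\varphi_n$ and $a_n^{1/2}\Delta\varphi_n$ are bounded in
$L^2((s,t_1)\times\Rd)$. Since $w\in W^{1,2}([s,T];H^{-2})$,
$$\langle w(t_1),\psi\rangle-\langle w(s),\varphi_n(s)\rangle
=\int_s^{t_1}\langle w,(a-a_n)\Delta\varphi_n+(c-c_n)\cdot\nabla\varphi_n\rangle dt
\longrightarrow0.$$
Hence $\langle w(t_1),\psi\rangle\le|w(s)|_1$, and we take the supremum over
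$\psi$.\hfill$\Box$

\begin{remark}\label{deg}
The lower bound on $\beta'$ played no role in \eqref{con}. So bounded distributional
solutions are unique, and satisfy \eqref{con}, under (ii) for every nondecreasing,
locally Lipschitz $\beta$ with $\beta(0)=0$.
\end{remark}

Given a nonnegative distributional solution $u$ of \eqref{FP}, put
$b_u=1_{\{u>0\}}b(t,x,u)$. The linearized equation is
\begin{equation}\label{LE}
v_t-\Delta(\Phi(u)v)+\dv(b_uv)=0\ \text{ in }\mathcal D'(Q_s).
\end{equation}

\begin{theorem}\label{linu}
Assume {\rm(i)--(ii)} and let $0<s<T$. For given $v(s)\in L^1$, equation \eqref{LE}
has at most one narrowly continuous solution $v:[s,T]\to L^1$ which belongs to
$L^2(Q_s)$.
\end{theorem}

\noindent{\bf Proof.} By \eqref{sm}, $\Phi(u)$ is bounded on $Q_s$, and (ii) with
$\bar r=0$ gives $|b_u|^2\le C\Phi(u)$ there. Apply Proposition \ref{lin} to the
difference of two solutions.\hfill$\Box$

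\section{Uniqueness in law for the McKean--Vlasov SDE}

A weak solution of \eqref{SDE} consists of a filtered probability space, a Brownian
motion $W$ on it, and a continuous adapted process $X(t)$, $0\le t\le T$, such that
$X(t)$ has a Lebesgue density $u(t)$ for each $t>0$ and \eqref{SDE} holds. The law of
$X(0)$ is arbitrary. In terms of $X$, condition \eqref{int} reads
\begin{equation}\label{mom}
\mathbb E\int_s^T\Phi(u(t,X(t)))dt<\infty\quad\text{for every }s>0.
\end{equation}

\begin{theorem}\label{law}
Assume {\rm(i)--(ii)}. Two weak solutions of \eqref{SDE} which have the same initial
law and satisfy \eqref{mom} have the same law on $C([0,T];\Rd)$. In particular, if
$\beta(r)\le Cr$ for $r\ge0$, uniqueness in law holds among all weak solutions.
\end{theorem}

\noindent{\bf Proof.} Call the solutions $X$ and $\tilde X$. By It\^o's formula and
path continuity, their marginal densities are nonnegative distributional solutions
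of \eqref{FP} with the same datum. By Theorem \ref{main} they are equal, say to $u$.

We pass from marginals to laws by the usual induction (cf.\ \cite[Lemma 2.12]{Tr}).
Suppose that $(X(t_1),\dots,X(t_n))$ and $(\tilde X(t_1),\dots,\tilde X(t_n))$ have
the same law, where $0<t_1<\dots<t_n<T$. For a Borel function $0\le g\le1$ and
$t\ge t_n$, the measure
$$A\mapsto\mathbb E\big[g(X(t_1),\dots,X(t_n))1_A(X(t))\big]$$
has a density $v(t)\le u(t)$. Then $v$ is narrowly continuous, lies in
$L^2(Q_{t_n})$ by \eqref{sm}, and solves \eqref{LE} by It\^o's formula. The same is
true of the density $\tilde v$ built from $\tilde X$, and $v(t_n)=\tilde v(t_n)$. So
$v=\tilde v$ by Theorem \ref{linu}, which is the induction step. All finite
dimensional distributions at positive times therefore agree, and path continuity
gives the assertion.\hfill$\Box$

\section{Nonuniqueness of solutions which change sign}

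The last result shows that Theorem \ref{main}(a) fails without the sign condition,
and that the exponent $2$ in Theorem \ref{main}(b) is optimal.

\begin{theorem}\label{non}
Let $b\equiv0$, $\mu=0$, and let $\mathcal O\subset\Rd$ be an open ball.
\begin{itemize}
\item[\rm(a)] For each $p\in(1,2)$ there is an odd $\beta\in C^\infty(\R)$ with
$0<\inf\beta'\le\sup\beta'<\infty$, for which \eqref{FP} has a nonzero distributional
solution $u\in C([0,T];L^p)$ vanishing outside $\mathcal O$.
\item[\rm(b)] If $\beta(r)=|r|^{\kappa-1}r$, $\kappa>1$, such a solution exists for
some $p>\kappa$.
\end{itemize}
\end{theorem}

The proof uses convex integration with staircase laminates, a device introduced for
elliptic equations by Faraco \cite{F} and developed in \cite{AFS}. For related work
on Sobolev estimates for linear parabolic equations with measurable coefficients, see
Krylov \cite{Kr} and Dong and Li \cite{DL}.

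\medskip\noindent{\bf Proof.} In both cases $\beta$ will be odd and increasing, with
$|\beta(r)|\le C|r|^\kappa$ for some $\kappa\ge1$. There will be numbers $\rho>1$,
$a\in(0,1)$, $a_1>0$ and $P>1$ such that
\begin{gather}
\beta(\rho^n)=\rho^{\kappa n},\qquad\beta(a\rho^{n+1})=a_1\rho^{\kappa n},
\qquad n=0,1,\dots,\label{s1}\\
\Lambda\rho^{\kappa P}<1,\qquad\text{where }\
\Lambda=\frac{1+a}{1+a\rho}\cdot\frac{1+a_1}{\rho^\kappa+a_1}.\label{s2}
\end{gather}
In case (a) take $\kappa=1$, $P=p$, $a=1/2$, $a_1=2$. Then $\Lambda=9(\rho+2)^{-2}$,
and \eqref{s2} holds for some large $\rho>4$. Choose $\beta$ smooth on $[0,\rho]$
with $\beta'>0$, $\beta(\rho/2)=2$, and $\beta(r)=r$ near $[0,1]$ and near $\rho$.
Extend it by $\beta(\rho r)=\rho\beta(r)$ for $r\ge1$, and by oddness. In case (b)
take $\rho=2$ and $a_1=(2a)^\kappa$. As $a\to0$,
$$2^\kappa\Lambda=\frac{(1+a)(1+(2a)^\kappa)}{(1+2a)(1+a^\kappa)}=1-a+o(a),$$
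so \eqref{s2} holds for small $a$ and $P$ close to $1$. In both cases we set
$p=\kappa P$.

We look for $U\ne0$ such that $DU:=(\Delta U,U_t)$ takes values in the graph of
$\beta$. For $z=(z_1,z_2)\in\R^2$ let
$$N(z)=|z_1|^\kappa+|z_2|,\qquad R(z)=|z_2-\beta(z_1)|(1+N(z))^{P-1}.$$
To \emph{split} a point mass means to replace it by two point masses on a horizontal
or vertical line, keeping the total mass and the barycentre. In one \emph{round},
each atom of a measure may be split once.

\begin{claim}\label{c4}
There are $c_0>0$ and $q\in\mathbb N$ such that each $\delta_z$ can be turned, in $q$
rounds, into a probability measure $\nu_z$ with
$$\int\big(c_0N(z'-z)^P+R(z')\big)\nu_z(dz')\le\tfrac12R(z).$$
All points used stay in a bounded set when $z$ does.
\end{claim}

Let $Q=(0,T)\times\mathcal O$, and let $\omega\ge0$ be continuous with compact
support in $Q$. For a continuous $G:\overline Q\times\R^2\to[0,\infty)$ and
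$V\in C_0^\infty(Q)$ define
\begin{gather*}
[G](V)=\max_{0\le t\le T}\int_{\mathcal O}G(t,x,DV(t,x))dx,\\
\mathcal TG(t,x,z)=\min\big\{\lambda G(t,x,z+(1-\lambda)\xi)
+(1-\lambda)G(t,x,z-\lambda\xi)\big\}.
\end{gather*}
The minimum is over $\lambda\in[0,1]$ and over $\xi$ on the two coordinate axes with
$|\xi|\le\omega(t,x)$. The function $\mathcal TG$ is continuous, and
$0\le\mathcal TG\le G$.

\begin{claim}\label{c5}
For $V\in C_0^\infty(Q)$ and $\ep>0$ there is $V'\in C_0^\infty(Q)$ with
$\sup|V'-V|\le\ep$ and $[G](V')\le[\mathcal TG](V)+\ep$.
\end{claim}

Assume both claims. Given $U\in C_0^\infty(Q)$, put
$G(t,x,z)=c_0N(z)^P+R(DU(t,x)+z)$. If $\omega$ is large enough on the support of $U$,
Claim \ref{c4} gives $\mathcal T^qG(t,x,0)\le\frac12R(DU(t,x))$ there. Off the
support both sides vanish. Apply Claim \ref{c5} successively to
$\mathcal T^{q-1}G,\dots,G$, starting from $V=0$. For any $\ep>0$ we obtain
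$V\in C_0^\infty(Q)$ with
$$\sup|V|\le\ep,\qquad
\max\big\{c_0[N^P](V),\,[R](U+V)\big\}\le\tfrac12[R](U)+\ep.$$
Start with $U_0\in C_0^\infty(Q)$, $\sup|U_0|=2$, and construct $U_{n+1}=U_n+V_n$ in
this way with $\ep=2^{-n-1}$. Then $[R](U_n)$ and $[N^P](V_n)$ are
$O((n+1)2^{-n})$. Hence $U_n$ converges uniformly to some $U\ne0$,
$\Delta U_n\to u:=\Delta U$ in $C([0,T];L^{\kappa P})$, and $\partial_tU_n\to U_t$ in
$C([0,T];L^P)$. Since $[R](U_n)\to0$, we have $U_t=\beta(u)$. Thus
$u_t=\Delta\beta(u)$ and $u(0)=0$. Finally $u\ne0$, because a harmonic function with
compact support vanishes.

\medskip\noindent{\bf Proof of Claim \ref{c4}.} Let $A_n=(-a\rho^n,\rho^{\kappa n})$.
Split $A_n$ horizontally into $(\rho^n,\rho^{\kappa n})$ and
$(-a\rho^{n+1},\rho^{\kappa n})$. Split the latter point vertically into
$(-a\rho^{n+1},-a_1\rho^{\kappa n})$ and $A_{n+1}$. The fraction $\Lambda$ of the
mass arrives at $A_{n+1}$. By \eqref{s1}, the rest lies on the graph of $\beta$.

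If $z$ is on the graph, take $\nu_z=\delta_z$. Otherwise, since $\beta$ is odd, we
may assume $r=z_2-\beta(z_1)>0$. Let $n\ge0$ be the least integer with
$a\rho^n\ge|z_1|$ and $\rho^{\kappa n}\ge2(|z_2|+|\beta(z_1)|)$. Then
$\rho^{\kappa n}\le C(1+N(z))$. Split $z$ vertically into $(z_1,\beta(z_1))$ and
$(z_1,\rho^{\kappa n})$. The second point receives mass at most
$2r\rho^{-\kappa n}$. Split it horizontally into $(\rho^n,\rho^{\kappa n})$ and
$A_n$, and continue as above up to $A_{n+l}$.

The mass which reaches $A_{n+i}$ is at most $2r\rho^{-\kappa n}\Lambda^i$, and
$A_{n+l}$ is the only final atom off the graph. Therefore
\begin{gather*}
\int N(z'-z)^P\nu_z(dz')\le r^P+Cr\rho^{\kappa n(P-1)}
\sum_{i\ge0}(\Lambda\rho^{\kappa P})^i\le C_2R(z),\\
\int R\,d\nu_z\le Cr\rho^{\kappa n(P-1)}(\Lambda\rho^{\kappa P})^l
\le C_2(\Lambda\rho^{\kappa P})^lR(z),
\end{gather*}
with $C_2$ independent of $z$ and $l$. By \eqref{s2} we can choose $l$ with
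$C_2(\Lambda\rho^{\kappa P})^l\le1/4$. Take $q=2l+2$ and
$c_0=1/(4C_2)$.\hfill$\Box$

\medskip\noindent{\bf Proof of Claim \ref{c5}.} Divide $\R^{d+1}$ into cells, namely
the preimages of the cubes of a fine grid under $(t,x)\mapsto(t+x_1,x)$. Let
$\mathcal C_i\Subset Q$ be the open cells whose closures meet the support of
$\omega$. On the other cells $\mathcal TG=G$. Let $(\lambda_i,\xi_i)$ be a minimizer
for $\mathcal TG(t,x,DV(t,x))$ at one point of $\mathcal C_i$. If the grid is fine
enough, uniform continuity gives, throughout $\mathcal C_i$,
\begin{equation}\label{cell}
\lambda_iG(t,x,DV+(1-\lambda_i)\xi_i)+(1-\lambda_i)G(t,x,DV-\lambda_i\xi_i)
\le\mathcal TG(t,x,DV)+\frac\ep{2|\mathcal O|}.
\end{equation}

Let $\ep'>0$. No face of a cell lies in a hyperplane $\{t=\text{const}\}$. So there
are $\chi_i\in C_0^\infty(\mathcal C_i)$, $0\le\chi_i\le1$, such that \emph{every}
time section of $\bigcup_i(\mathcal C_i\cap\{\chi_i\ne1\})$ has measure at most
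$\ep'$. By mollifying a step function, choose a smooth $1$-periodic $g_i$ with mean
zero and $|g_i|\le1$, which equals $1-\lambda_i$ and $-\lambda_i$ on subsets of
$[0,1]$ of measure at least $\lambda_i-\ep'$ and $1-\lambda_i-\ep'$, respectively.
Let $H_i$ be periodic with $H_i''=g_i$, and define
$$W_{i,n}=\begin{cases}
\xi_{i,1}\,n^{-2}\chi_iH_i(nx_1)&\text{if }\xi_i=(\xi_{i,1},0),\\
\xi_{i,2}\,n^{-3}\chi_iH_i'(n^3t+nx_1)&\text{if }\xi_i=(0,\xi_{i,2}).
\end{cases}$$
As $n\to\infty$, $W_{i,n}\to0$ and
$DW_{i,n}=\chi_i\,g_i(nx_1+\phi_{i,n}(t))\,\xi_i+O(1/n)$, both uniformly. Here
$\phi_{i,n}(t)$ is $0$ or $n^3t$.

Put $V'=V+\sum_iW_{i,n}$. At each time the oscillation is periodic in $x_1$ with
period $1/n$. By uniform continuity, the integral of $G(t,x,DV')$ over the time
section of $\mathcal C_i$ converges, uniformly in $t$, to the integral over that
section of
$$\int_0^1G(t,x,DV+\chi_ig_i(r)\xi_i)dr.$$
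With \eqref{cell} this gives
$\limsup_{n\to\infty}[G](V')\le[\mathcal TG](V)+\ep/2+C\ep'$, where $C$ does not
depend on $\ep'$. Choose $\ep'$ small and then $n$ large. This proves the claim, and
with it Theorem \ref{non}.\hfill$\Box$

\end{document}
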